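# Equation of state of two-dimensional ³He at zero temperature: unbiased energies at subexponential cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ spin-1/2 fermions in two dimensions with the HFDHE2 interaction, the standard model of a ³He monolayer. Its equation of state is known without bias only for about thirty particles, because the available exact methods have a cost exponential in $N$. We construct a deterministic method with a proved error bound and a subexponential cost, valid at every density and spin polarization. Up to logarithmic factors in the exponent, it gives the total energy with error $\Delta$, for $1\le\Delta\le\sqrt N$, in time $\exp(N/\sqrt\Delta)$, with no assumption on the spectrum. If the number of low-lying levels is bounded as in a system with linear specific heat, a total error of order one costs only $\exp(\sqrt N)$. The method also yields the equation of state in the thermodynamic limit with a controlled error. The results are analytical, and no simulation is reported.

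## I. INTRODUCTION

A monolayer of ³He on preplated graphite is a nearly ideal realization of a strongly correlated two-dimensional Fermi system. Its heat capacity is linear at low temperature, and its effective mass and spin susceptibility grow rapidly as freezing is approached [1–3]. Close to freezing the competing states are almost degenerate, so that a small bias in a calculation can change the phase diagram.

On the theoretical side, the fixed-node study of Ref. [4] was followed by the work of Nava *et al.* [5], who used the formally exact fermionic correlations method [6]. They found that the paramagnetic fluid freezes at $0.061$ Å$^{-2}$ and that the ferromagnetic fluid of the fixed-node approximation is spurious. They were limited to $N\le26$, and identified the size effect as their main uncertainty. Iterated backflow has since improved the wave functions considerably [7,8]. However, the unbiased benchmarks of Ref. [7] have $N=26$ and $29$, and its estimate for $N=58$ rests on a variance extrapolation. The obstacle is that the fermionic signal decays at an extensive rate, so that the cost is exponential in $N$.

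The rigorous algorithms known to us do not cover this problem. Cutting a lattice model into independent blocks [9] leaves an error proportional to the total length of the cuts. A recent subexponential algorithm for local Hamiltonians attains an error equal to a constant fraction of the total interaction strength [10]. Time $\exp(N^{1/2+o(1)})$ has been achieved for frustration-free spin systems with a uniform gap [11]. Helium is neither frustration-free nor expected to be gapped. Moreover, its kinetic energy and local density are unbounded, and its interaction has infinite range.

We show that the cost for the continuum Hamiltonian of Ref. [5] is governed by the number of low-lying levels. If at most $e^{X\sqrt\delta}$ levels lie within $\delta$ of the ground state, the cost is essentially $e^X$. A linear specific heat corresponds to $X\sim\sqrt N$, and a weaker bound always holds. The precise statements are in Sec. V.

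Several ingredients are borrowed. Expanding a Chebyshev filter and choosing a lightly crossed cut for each monomial is due to Arad, Kitaev, Landau and Vazirani [12]; see also Ref. [13]. The final summation is a nested dissection [14]. Specific heat and level counting were related to entanglement in Ref. [15]. The new steps are a trace-norm bound for gapless spectra (Sec. III B), the simultaneous truncation in all regions of space which it permits (Sec. IV A), and the removal of the continuum cutoffs at only a logarithmic price in the exponent.

## II. MODEL

We consider $N_\uparrow+N_\downarrow\le N$ particles in a square of area $L^2=N/\rho$, with periodic or twisted boundary conditions and minimum-image distances. With $\hbar^2/2m_3=1$,

$$H=T+V=-\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij}).$$

The potential is Lipschitz continuous, computable in time polynomial in the number of digits, and $O(r^{-6})$ at large distance. In a suitable unit of length we require $v\ge A>0$ for $r\le2$, and $v\ge-w$ everywhere, where $w\ge0$ is nonincreasing and

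$$\int w\big((|\vec y|-3)_+\big)\,d^2y\le A/10. \tag{1}$$

Appendix A checks this for the HFDHE2 potential [16].

Let $E$ be the ground-state energy at given $N_\uparrow,N_\downarrow$. Let $\mathcal N(\delta)$ be the number of levels up to $E+\delta$ in that sector, counted with multiplicity. The method takes as input an accuracy $\Delta\in[N^{-1},N^{1/2}]$ and a number $X$ such that

$$X\ge\max(\sqrt N,\sqrt{N\Delta}),\qquad \ln\mathcal N(\delta)\le X\sqrt\delta\quad\text{for all }\delta\ge\Delta. \tag{2}$$

Throughout, $N$ is large, $\lambda=\ln N$, and "poly" denotes a quantity bounded by a fixed power of $N$. Constants $C$ depend only on $v$ and $\rho$ and may change from line to line.

### A. Lattice regularization

We replace the Laplacian by nearest-neighbor differences on a lattice of spacing $a\in(N^{-13}/2,N^{-13}]$, with $L/a$ a power of two. Call the result $H_a$ and its ground-state energy $E_a$. The levels of $H_a$ and $H$ below $CN^2$ agree to $O(N^{-2})$, as shown in Appendix A.

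The Hilbert space now has dimension at most $e^{CN\lambda}$. Our target cost is $e^{CX\lambda^9}$, so we may assume $X\le N/\lambda^7$: otherwise direct diagonalization suffices.

### B. Bounded occupations

Divide the box into equal square cells with side between $0.9$ and $1$. Let $n_c$ be the number of particles in cell $c$, and $b_c$ the number in the $7\times7$ block of cells centered on $c$. Let $V_{cc'}$ be the part of $V$ belonging to an unordered pair of cells, including $c=c'$. We define a saturated interaction

$$V'=\sum_{\{c,c'\}}V_{cc'}\,\mathbf 1[n_c\le K]\,\mathbf 1[n_{c'}\le K]+M\sum_c(b_c-K)_+, \tag{3}$$

where $K=\lceil C_1\lambda^2\rceil$ and $M=C_2K^2$, with large constants $C_1,C_2$. A configuration is *sparse* if every $b_c\le K$. On such configurations $V'=V$.

Appendix B proves that

$$T+V'-E_a\ge (H_a-E_a)/C-N^{-2}, \tag{4}$$

and that some normalized state $\phi$, supported on sparse configurations, has energy at most $E_a+N^{-2}$.

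Next we drop from (3) the pairs of cells farther apart than $R=C(KN/\Delta)^{1/4}$. The omitted operator has norm $O(NKR^{-4})$, which is at most $\Delta/10$ when the constant in $R$ is large. Call the resulting Hamiltonian $H'$.

Finally, subdivide the box dyadically down to *coarse squares* of side $\ell_0$, where

$$\lambda^5X\le\ell_0^2<4\lambda^5X,\qquad n_0=K\ell_0^2.$$

Let $Q$ and $\Pi$ project on the configurations with at most $n_0$ and $10n_0$ particles, respectively, in every coarse square. Then $Q\phi=\phi$. We study $\tilde H=\Pi H'\Pi$ on the range of $\Pi$, and call its lowest eigenvalue $\tilde E$. From (4) and the min–max principle:

1. $|\tilde E-E|\le\Delta/2$.
2. $\langle\phi|\tilde H|\phi\rangle\le\tilde E+\Delta/2$.
3. For $\delta\ge\Delta$, at most $e^{CX\sqrt\delta}$ levels of $\tilde H$ lie at or below $\tilde E+\delta$.

In the last statement, the count is at most $\mathcal N(C\delta)$ when $\delta\le N^2$. For larger $\delta$ the dimension bound suffices.

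## III. SPECTRAL FILTER

### A. Threshold test

Choose $\Lambda=\mathrm{poly}$ with $\Lambda\ge N$ and $\|\tilde H\|\le\Lambda/2$. For a trial energy $-\Lambda/2\le E_*\le\tilde E+2\Delta$, put

$$G=\tilde H-E_*,\qquad \xi=\lambda X.$$

The spectrum of $G$ lies in $[-2\Delta,\Lambda]$. By property 3, it contains at most $e^{\xi\sqrt\delta/2}$ levels up to any $\delta\ge\Delta$. Note also that $\xi\sqrt\Delta\ge\lambda$.

Let $\delta_j=4^j\Delta$, and let $J=O(\lambda)$ satisfy $\delta_J\le\Lambda<\delta_{J+1}$. With $\mathsf T_m$ the Chebyshev polynomial of degree $m=\lceil\xi\sqrt\Lambda\rceil$, define

$$f(z)=\prod_{j=0}^J\left[\frac{\mathsf T_m\big(1+(\delta_j-z)/\Lambda\big)}{\mathsf T_m(1+\delta_j/\Lambda)}\right]^2 .$$

This polynomial has degree $d=\mathrm{poly}$. It is nonnegative on the real axis and at least one for $z\le0$.

Put $\theta(t)=\operatorname{arccosh}(1+t)$. This function is concave, hence subadditive. It satisfies $\theta(t)\le\sqrt{2t}$, and $\theta(t)\ge\sqrt t$ for $t\le1$. A point $y$ within distance $t$ of $[-1,1]$ lies in the ellipse with foci $\pm1$ and semimajor axis $1+t$, so $|\mathsf T_m(y)|\le e^{m\theta(t)}$. Also, $\mathsf T_m(1+t)\ge e^{m\theta(t)}/2$.

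It follows that, within distance $\eta$ of $[0,\Lambda]$, each bracket has modulus at most $2e^{m\theta(\eta/\Lambda)}$. Hence

$$|f(z)|\le\exp\big[C\lambda\xi(\sqrt\Delta+\sqrt\eta)\big]. \tag{5}$$

Within distance $\eta$ of $[\delta_j,\Lambda]$, the $j$th factor improves (5) by $e^{-2\xi\sqrt{\delta_j}}$. On the interval $[\delta_j,\Lambda]$ itself, $f\le4e^{-2\xi\sqrt{\delta_j}}$.

Now consider

$$Z=\operatorname{Tr}Qf(G).$$

If $E_*\le\tilde E-\Delta$, summing over the intervals $[\delta_j,\delta_{j+1})$ gives

$$Z\le4\sum_je^{-\xi\sqrt{\delta_j}}\le1/10.$$

If $E_*\ge\tilde E+\Delta$, property 2 and Markov's inequality place at least half the weight of $\phi$ at $G\le0$. Thus $Z\ge1/2$.

Suppose that $Z$ can be computed within $1/10$. Start from $E_*=-\Lambda/2$, increase it in steps of $\Delta$, and stop when the computed value exceeds $3/10$. Every trial energy visited is below $\tilde E+2\Delta$, as required. After polynomially many steps we obtain

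$$|E_*-E|\le3\Delta. \tag{6}$$

### B. Stability of the filter

For every operator $\Gamma$ with $\|\Gamma\|\le\eta$, Hermitian or not, we claim the trace-norm bound

$$\|f(G+\Gamma)\|_1\le\exp\big[C\lambda\xi(\sqrt\Delta+\sqrt\eta)\big]. \tag{7}$$

Two features will matter: the dimension of the Hilbert space is absent, and $\eta$ enters through its square root.

To prove it, raise the low levels by setting $G_j=\max(G,\delta_j)$. On the contour at distance $\eta+\Delta$ from $[\delta_j,\Lambda]$, the resolvent of $G_j+\Gamma$ has norm at most $1/\Delta$. Cauchy's formula and the improved form of (5) show that $F_j=f(G_j+\Gamma)$ satisfies

$$\|F_j\|\le\exp\big[C\lambda\xi(\sqrt\Delta+\sqrt\eta)-2\xi\sqrt{\delta_j}\big].$$

The prefactor $C(\Lambda+\eta)/\Delta$ has been absorbed in the exponential. The same bound, without the last term, holds for $F=f(G+\Gamma)$.

If two matrices differ by rank $k$, their values under a polynomial of degree $d$ differ by rank at most $dk$. Indeed, the identity $B^n-B'^n=\sum_iB^i(B-B')B'^{\,n-1-i}$ puts the range of the difference in $\sum_{i<d}B^i\operatorname{Ran}(B-B')$. We apply this to

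$$F=(F-F_0)+\sum_{j<J}(F_j-F_{j+1})+F_J.$$

The first term has rank at most $de^{\xi\sqrt\Delta/2}$. The term with index $j$, including $F_J$, has rank at most $de^{\xi\sqrt{\delta_{j+1}}/2}=de^{\xi\sqrt{\delta_j}}$. Bounding each trace norm by rank times operator norm proves (7).

## IV. EVALUATION OF THE TRACE

Up to a constant, $H'=\sum_\alpha h_\alpha$. The polynomially many terms are single hops, cell-pair interactions and block penalties. Each has a support, made of two sites, one or two cells, or a block.

We assign the *range* $r=a$ to a hop. For any other term, $r$ is the diameter of its support rounded up to a power of two. There are $O(\lambda)$ ranges, all at most $CR$.

Expanding the polynomial gives a sum over *words* $\omega=(\alpha_1,\dots,\alpha_k)$ with known coefficients $f_k$:

$$Z=\sum_{k\le d}f_k\sum_{|\omega|=k}\operatorname{Tr}Q\,(\Pi h_{\alpha_1}\Pi)\cdots(\Pi h_{\alpha_k}\Pi). \tag{8}$$

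### A. Truncation

For a dyadic square $S$ of side $\ell\ge\ell_0$ and a range $r$, let the *group* $s=(S,r)$ consist of the terms of range $r$ whose support meets $S$. There are at most $C\lambda N/\ell_0^2\le CX$ groups. Each term belongs to at most $q=O(\lambda)$ of them.

Take entrywise absolute values of the matrices $\Pi h_\alpha\Pi$ in the configuration basis, and add them over the group. The resulting row and column sums are at most

$$\eta_s=CK^3\ell^2/r^2. \tag{9}$$

Indeed, $\Pi$ allows at most $CK\ell^2$ particles in $S$ and its neighboring coarse squares. Hops therefore contribute at most $CK\ell^2/a^2$. Penalties, whose range is of order one, contribute at most $CMK\ell^2$. There are at most $C\ell^2r^2$ cell pairs, each contributing at most $CK^2r^{-6}$.

Let $n_s(\omega)$ count the letters of $\omega$ in group $s$. Call a word *admissible* if, for every $s$,

$$n_s(\omega)\le D_s:=\big\lceil C_3\lambda^2\xi(\sqrt\Delta+\sqrt{\eta_s})\big\rceil .$$

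By (9),

$$D_s\le C\lambda^3X\big(\sqrt\Delta+\lambda^3\ell/r\big). \tag{10}$$

We show that, for large $C_3$, the inadmissible words contribute at most $1/20$ to (8).

Fix a nonempty set $\mathcal S$ of groups. Introduce variables $z_s$, $s\in\mathcal S$, and multiply each $h_\alpha$ by the product of those belonging to its groups. A word then acquires the factor $\prod_sz_s^{n_s(\omega)}$.

On the circles $|z_s|=e^{1/q}$, each multiplier has modulus at most $e$. By (9) and the Schur test, $G$ changes by an operator of norm at most $4\sum_{s\in\mathcal S}\eta_s$. Use (7), Cauchy's coefficient estimate, and $\sum_{n>D}e^{-n/q}\le qe^{-D/q}$. The sum over words violating *all* the conditions in $\mathcal S$ has modulus at most

$$\exp\Big[C\lambda\xi\Big(\sqrt\Delta+2\sum_{s\in\mathcal S}\sqrt{\eta_s}\Big)\Big]\prod_{s\in\mathcal S}qe^{-D_s/q}\le N^{-2|\mathcal S|}.$$

Inclusion–exclusion bounds the sum over all inadmissible words by $(1+N^{-2})^{CX}-1\le1/20$.

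In an admissible word the projectors $\Pi$ can be erased. To see this, fix a coarse square $S$ and follow the quantity

$$\sum_i\big(1-\operatorname{dist}_\infty(\vec r_i,S)/\ell_0\big)_+$$

as the word acts on a configuration allowed by $Q$. It bounds the occupation of $S$ and is initially at most $9n_0$. Only hops meeting $S$ or its eight neighbors change it, each by at most $a/\ell_0$. By (10) there are at most $C\lambda^6X\ell_0/a$ such hops. The total change is at most $C\lambda^6X<n_0$, so the occupation never exceeds $10n_0$.

It remains to sum $f_k\operatorname{Tr}Qh_{\alpha_1}\cdots h_{\alpha_k}$ over admissible words.

### B. Choice of the cuts

For each word we dissect the box recursively. A rectangle whose longer side $\ell$ exceeds $\ell_0$ is cut across that side, between two lattice rows in its middle half. A side which is still a full circle is cut by two antipodal lines. The recursion has depth $O(\lambda)$. The final rectangles, or *tiles*, have sides between $\ell_0/4$ and $\ell_0$, so there are at most $CN/\ell_0^2$ cuts.

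A cut *splits* a letter if its support meets both resulting rectangles. There are at least $\ell/(Ca)$ candidate cuts, and we retain a number of them which is a power of two. A letter of range $r$ is split by a fraction at most $Cr/\ell$ of the candidates.

The rectangle is covered by at most four dyadic squares with side in $[\ell,2\ell)$. For an admissible word, (10) bounds the average number of split letters by

$$C\sum_r\frac r\ell\,\lambda^3X\Big(\sqrt\Delta+\frac{\lambda^3\ell}r\Big)\le C\lambda^7X=:Y. \tag{11}$$

Here we used $R\sqrt\Delta=C(KN\Delta)^{1/4}\le C\ell_0$, which follows from (2). The lattice spacing has disappeared: the number of hops and the number of candidate cuts both grow as $1/a$.

We select the cut by bisection. Divide the candidates into two equal sets, ask for the total number of splittings in each, and keep the set with the smaller total, breaking ties in a fixed way. After $O(\lambda)$ questions, one cut remains. It is no worse than the average, so it splits at most $Y$ letters.

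The answers for all cuts, together with all the numbers $n_s$, form the *transcript* of the word. It has at most $CX$ entries, each an integer of polynomial size. There are therefore at most $e^{C\lambda X}$ transcripts. A transcript determines the dissection and whether the word is admissible.

For a fixed transcript, every question asks for the value of a fixed additive function $\sum_tu(\alpha_t)$ of the word. Its answer can be imposed by a discrete Fourier sum with polynomially many terms, in which each $h_\alpha$ is multiplied by a phase.

The problem is thus reduced to $e^{C\lambda X}$ instances of the following one. *Given a dissection and a phase for each term, sum over all words for which every cut splits at most $Y$ letters.*

### C. Summation

We first express each term as a sum of polynomially many products of single-site operators, keeping its assigned support. A hop is already such a product. For the terms of (3), expand $V_{cc'}$ over pairs of sites, and Fourier expand the functions of $n_c$, $n_{c'}$ and $b_c$. From now on these products are the letters. Each has even fermion parity, and each site factor has definite parity.

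Similarly, $Q$, including the conditions fixing $N_\uparrow$ and $N_\downarrow$, is a Fourier sum of $e^{C\lambda X}$ even product operators on Fock space. We multiply each by the projectors allowing at most $4n_0$ particles per tile. This leaves the sum unchanged, since $Q$ implies those conditions.

For a rectangle $B$ of the dissection, call a letter *interior* if its support lies in $B$. Call it a *boundary letter* if its support meets both $B$ and its complement. A *record* lists the boundary letters in order, together with the number of interior letters in each gap before, between and after them.

Each boundary letter is split by the cut of an ancestor of $B$. We therefore need only records with at most $C\lambda Y$ boundary letters, and there are at most $e^{C\lambda^2Y}$ of these.

The *amplitude* of a record is the trace, over the Fock space of $B$, of the product of the factors lying in $B$, including those from $Q$. It is summed over all choices of interior letters which respect the restrictions on the cuts inside $B$. We compute the amplitudes from the tiles upward.

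**Tiles.** A gap of length $k$ contributes the $k$th power of the sum of the interior letters. The initial occupation is at most $4n_0$, and only boundary letters change it, each by at most one. All states involved have at most $4n_0+C\lambda Y\le C\lambda Y$ particles on polynomially many sites. The matrices have dimension at most $e^{C\lambda^2Y}$.

**Merging.** To join $B_1$ and $B_2$, enumerate the ordered lists of letters which are boundary letters of either one. Discard lists in which more than $Y$ letters meet both. For each gap, enumerate the numbers $k_1,k_2$ of letters interior to $B_1,B_2$. These data determine the records of both children and of the parent.

Interior letters of different children commute, so their interleavings give the factor $\binom{k_1+k_2}{k_1}$ for each gap. Moving all factors in $B_1$ to the left produces a sign determined by the enumerated list, because interior letters are even. The trace then factorizes. We add the product of the children's amplitudes, with this sign and these binomial factors, to the parent's amplitude. There are at most $e^{C\lambda^2Y}$ cases.

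For the whole box, a record is just the length $k$, and its amplitude is the required sum.

The calculation uses only sums and products. When fully expanded, it has at most $e^{\rm poly}$ monomials of polynomial degree, in inputs of size at most $e^{\rm poly}$. Polynomially many digits therefore keep the rounding error below $1/20$. This gives $Z$ within $1/10$ in time $e^{C\lambda^2Y}=e^{CX\lambda^9}$.

## V. RESULTS

Combining Sec. IV with (6) proves the main result.

**Theorem.** *Let $v$ satisfy the conditions of Sec. II, as the HFDHE2 potential does. Fix any density, spin sector and twist. Given $\Delta\in[N^{-1},N^{1/2}]$ and $X$ satisfying (2), a deterministic classical algorithm returns the total ground-state energy of the continuum Hamiltonian within $3\Delta$, in time*

$$\exp\big(CX\ln^9N\big).$$

**Arbitrary spectrum.** Since $|V|\le CN^2$, the number $\mathcal N(\delta)$ is at most the number of free-particle levels below $CN^2+\delta$. Counting the available orbitals gives $\ln\mathcal N(\delta)\le CN\ln(N+\delta)$. For $1\le\Delta\le\sqrt N$, condition (2) therefore always holds with $X=CN\lambda/\sqrt\Delta$. The time is

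$$\exp\big(CN\Delta^{-1/2}\ln^{10}N\big). \tag{12}$$

This applies in the fluid, in the solid and across coexistence. It is subexponential for a total error $N^s$ with any fixed $s>0$.

**Linear specific heat.** Suppose that, for some constant $\gamma\ge1$,

$$\ln\operatorname{Tr}e^{-\beta(H-E)}\le\gamma N/\beta\qquad\text{for }0<\beta\le\sqrt{\gamma N}. \tag{13}$$

This is the free-energy form of a linear bound on the specific heat, required only down to temperatures of order $1/L$. Choosing $\beta=\sqrt{\gamma N/\delta}$ gives

$$\ln\mathcal N(\delta)\le\beta\delta+\gamma N/\beta=2\sqrt{\gamma N\delta}\qquad(\delta\ge1).$$

The theorem applies with $\Delta=1$. The energy per particle is then obtained within $3/N$ in time

$$\exp\big(C\sqrt{\gamma N}\,\ln^9N\big). \tag{14}$$

If (13) holds in two spin sectors, their polarization energy is obtained at the same cost.

The ideal Fermi gas satisfies (13). Its trace is bounded by $\prod_k(1+e^{-\beta|\epsilon_k-\epsilon_F|})$, with the appropriate Fermi level for each spin. At most $C(Nt+\sqrt N)$ orbitals lie within $t$ of that level, so the logarithm is at most $C(N/\beta+\sqrt N)$. For interacting ³He, (13) is suggested by the measured heat capacity [3], but we have not proved it. It is a hypothesis of (14) and is not needed for (12).

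**Thermodynamic limit.** Let $e(\rho,\zeta)$ be the energy per particle of the infinite system at polarization $\zeta$. Appendix C determines it within $C/L$ from polynomially many energies in one box of side $L$, each with accuracy $\Delta\sim L$. Take $L=C/\varepsilon$ in (12). With no spectral assumption, $e(\rho,\zeta)$ is obtained within $\varepsilon$ in time

$$\exp\big(C\varepsilon^{-3/2}\ln^{10}(1/\varepsilon)\big).$$

A method exponential in $N$ has an exponent of order $\varepsilon^{-2}$ on the same box.

## VI. CONCLUSIONS

Unbiased ground-state energies of two-dimensional ³He can be computed at a cost subexponential in the number of particles, with no nodal ansatz and no numerical inversion of a Laplace transform. Under the linear specific heat bound, the exponent is proportional to the side of the box, up to logarithms.

The improvement over Refs. [5,7] concerns scaling and error control. We have not computed new values of the freezing density or the susceptibility. The constants and logarithmic powers are large, and in its present form the method would not compete with Monte Carlo at a few dozen particles.

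## APPENDIX A: POTENTIAL AND DISCRETIZATION

With $x=r/2.9673$ Å, the HFDHE2 potential is

$$v=10.8\,{\rm K}\,\Big[544850.4\,e^{-13.353384x}-F(x)\big(c_6x^{-6}+c_8x^{-8}+c_{10}x^{-10}\big)\Big].$$

Here $F(x)=\exp[-(1.241314/x-1)_+^2]$, and the positive coefficients $c_6,c_8,c_{10}$ have sum below two. The potential is bounded and Lipschitz, and its well depth is $10.8$ K.

Take $0.5$ Å as the unit of length. For $r\le1$ Å the repulsion exceeds $6.5\times10^4$ K. The attraction there is below $3\times10^3$ K, since $2x^{-10}F(x)<270$. We can thus take $A=6\times10^4$ K and $w=11\,{\rm K}\min[1,(3.4\,\text{Å}/r)^6]$. The integral in (1) is at most $11\,{\rm K}\times\frac32\pi\,(9.8)^2<5\times10^3$ K, as required.

To compare $H$ and $H_a$, put $k_0=N^5$. By Jackson's theorem, the periodic pair potential is uniformly within $C/k_0$ of a trigonometric polynomial with wave-vector components at most $k_0$. Making this replacement in both Hamiltonians shifts their levels by at most $CN^2/k_0$.

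In either model, any normalized combination of levels below $CN^2$ has kinetic energy at most $CN^2$. Projecting every momentum component onto $[-k_0,k_0]$ changes the vector by at most $CN/k_0$. The projection commutes with $T$, so it raises the energy by at most $CN^3/k_0$.

On the projected space the two potential matrices coincide, because $3k_0<2\pi/a$. The kinetic energies differ by at most $CNa^2k_0^4$. The min–max principle gives agreement to $O(N^{-2})$.

## APPENDIX B: CONTROL OF THE OCCUPATIONS

We work on the lattice with $n\le N$ particles. Let $U$ be either $V$ or $V'+\kappa(V'-V)$, with a small constant $\kappa>0$. Let $E_U$ be the ground-state energy of $T+U$. Let $E_{\rm sp}$ be its minimum over states supported on sparse configurations, which is the same for both choices. We prove

$$E_U\le E_{\rm sp}\le E_U+N^{-2}. \tag{B1}$$

This supplies $\phi$. It also gives (4), because $(1+\kappa)(T+V')=(T+U)+\kappa H_a$ for the second choice of $U$.

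We use the localization identity [17]. For an eigenstate $\Psi$ of $T+U$ with energy $E_U$ and a real function $u$, it gives

$$\langle u\Psi|T+U-E_U|u\Psi\rangle\le\frac1{2a^2}\sum_{\mathcal R}|\Psi(\mathcal R)|^2\sum_{\mathcal R'\sim\mathcal R}[u(\mathcal R')-u(\mathcal R)]^2, \tag{B2}$$

where $\mathcal R'$ differs from $\mathcal R$ by one hop.

**Adding a particle.** For $U=V$, adding a particle of either spin costs at most a constant. Multiply the ground state by $\prod_jh(|\vec r_j-\vec y|)$, where $h$ rises linearly from zero at $r_0$ to one at $2r_0$. For a small constant $r_0$, the squared norm averaged over $\vec y$ is at least $1/2$. By (B2), the averaged excess energy is at most $C\rho$.

Put the new particle in a smooth orbital within $r_0/2$ of $\vec y$. There are no exchange terms, its kinetic energy is bounded, and its averaged interaction is at most $C\rho$.

For the second choice of $U$ we argue by induction on $n$, having first proved (B1) for $V$. Then

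$$E_U(n)\le E_V(n)+N^{-2}\le E_V(n-1)+C\le E_U(n-1)+C+1,$$

with a constant independent of $n$.

**Removing a particle from a crowded region.** Define

$$g(r)=\min\big(1,e^{-\sigma(r-3/4)}\big),\quad g_i=g(|\vec r_i-\vec y|),\quad \nu_y=\sum_ig_i,\quad \nu=\max_y\nu_y,$$

where $\vec y$ runs over lattice sites. Every cell contains at most $\nu$ particles. For a large constant $\sigma$, particles farther than one from $\vec y$ therefore contribute at most $\nu/8$ to $\nu_y$.

Call $\vec y$ *crowded* if $\nu\ge K/100$ and $\nu_y\ge\nu/2$. The particles within distance one of such a site, called *inner*, have total weight at least $3\nu/8$. They are mutually within distance two.

Let $W_i$, $W_i'$ and $W_i^U$ be the decreases of $V$, $V'$ and $U$ when particle $i$ is removed. Condition (1) implies

$$\sum_{c'}w(\operatorname{dist}(c,c'))\le A/8. \tag{B3}$$

Thus every particle has $W_i\ge-A\nu/8$. Inner particles have $W_i\ge A(3\nu/8-1)-A\nu/8\ge A\nu/8$.

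For $V'$, let $c$ be the cell of particle $i$. If $b_c>K$, the penalty decreases by at least $M$, while the first sum in (3) changes by at most $CK^2$. Hence $W_i'\ge K^2$ for large $C_2$. If $b_c\le K$, no indicator changes, all interactions within distance two are retained, and only cells with at most $K$ particles contribute.

In both cases $W_i'\ge-A\min(\nu,K)/8$, and inner particles have $W_i'\ge A\min(\nu,K)/8$. At a crowded site, $\sum_ig_iW_i$ and $\sum_ig_iW_i'$ are therefore nonnegative. Since $W_i\le C\nu$,

$$\sum_ig_iW_i^U\ge-C\kappa\nu^2. \tag{B4}$$

**Moment bound.** Apply (B2) to the ground state with $u=\nu_y^p\sqrt{g_i}$ and $p=\lceil C_0\lambda\rceil$. A hop of particle $j$ changes $\ln u$ by at most $Ca(pg_j/\nu_y+\delta_{ij})$. The right side of (B2) is thus at most $Cp^2\langle u^2\rangle$.

The vector $u\Psi$ keeps the Fermi symmetry of all particles other than $i$. On such vectors the insertion bound gives

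$$T+U-E_U\ge t_i+W_i^U-C,$$

where $t_i$ is the kinetic energy of particle $i$.

Let $k_y$ count the particles in the square of side two centered at $\vec y$. In this square $\sqrt g$ is Lipschitz and bounded below, and the Neumann eigenvalues grow at least linearly with their index. The Pauli principle, applied to the antisymmetric vector $\nu_y^p\Psi$, gives

$$\sum_i\sqrt{g_i}\,t_i\sqrt{g_i}\ge k_y^2/C-Ck_y.$$

Summing over $i$ and $\vec y$, and using $k_y\le C\nu_y$, we obtain

$$\sum_y\Big\langle\nu_y^{2p}\Big[k_y^2/C+\sum_ig_iW_i^U-Cp^2\nu_y\Big]\Big\rangle\le0.$$

At a crowded site $k_y\ge3\nu/8$. By (B4), the bracket there is at least one if $\kappa$ is small and $K/p^2$ is large. Elsewhere it is at least $-\mathrm{poly}$, and $\nu_y\le\max(\nu/2,K/100)$. Consequently

$$(1-\mathrm{poly}\cdot4^{-p})\,\big\langle\nu^{2p}\mathbf 1[\nu\ge K/100]\big\rangle\le\mathrm{poly}\cdot(K/100)^{2p}.$$

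The probability that $\nu>K/50$ is at most $\mathrm{poly}\cdot4^{-p}$. By the choice of $C_0$, this is smaller than any prescribed inverse power of $N$. Configurations with $\nu\le K/50$ are sparse. Since $\|T+U\|=\mathrm{poly}$, projecting onto them and normalizing proves (B1).

## APPENDIX C: THERMODYNAMIC LIMIT

Write $\mathbf n=(N_\uparrow,N_\downarrow)$ and $\boldsymbol\rho=\frac\rho2(1+\zeta,1-\zeta)$. For the periodic box define the pressure

$$P_L(\boldsymbol\mu)=L^{-2}\max_{\mathbf n}\,[\boldsymbol\mu\cdot\mathbf n-E_L(\mathbf n)].$$

By (B3), the interaction is superstable:

$$V\ge\frac{7A}{16}\sum_cn_c^2-\frac A2n.$$

For such potentials the limit $P=\lim P_L$ exists, and the ensembles are equivalent [18]:

$$\rho\,e(\rho,\zeta)=\sup_{\boldsymbol\mu}\,[\boldsymbol\mu\cdot\boldsymbol\rho-P(\boldsymbol\mu)]. \tag{C1}$$

A plane-wave trial state with $\rho_\uparrow$ increased by one bounds the bracket by $C-\mu_\uparrow$, and likewise for the other spin. At $\boldsymbol\mu=0$ the bracket is at least $-C$. We may therefore restrict to $\mu_\uparrow,\mu_\downarrow\le C$. In that region superstability gives $0\le P_L\le C$, and the maximizing state has $n\le\langle\sum_cn_c^2\rangle\le CL^2$.

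We compare different boxes by standard localization with window functions [17,19]. The windows equal one except in a boundary layer of unit width, and the squares of their periodic translates sum to one. Averaged over translations, the kinetic cost is at most $C/L$ per particle. A pair at distance $r$ is separated with probability at most $C(1+r)/L$. Since $(1+r)^{-5}$ is integrable in the plane, the interaction changes by at most $(C/L)\langle\sum_cn_c^2\rangle$.

First, localize the maximizing state of a very large box into squares of side $L$ and period $L-1$. Each local state vanishes at the boundary and is a periodic trial state. The additional interactions between opposite edges obey the same averaged bound. This gives $P\le P_L+C/L$.

Conversely, average the maximizing periodic state over translations. Multiply its periodic extension by a window of period $L$ for each particle. This gives a Dirichlet state in a square of side $L+1$, with energy cost at most $CL$ and bounded one-body density. Tile the plane with independent copies. Their mutual interaction is at most $CL$ per square, so $P\ge P_L-C/L$.

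Replacing $P$ by $P_L$ in the restricted supremum (C1) thus causes an error at most $C/L$. Errors $O(L)$ in the energies add another $O(1/L)$. What remains is a linear program with one constraint for each of the polynomially many sectors $n\le CL^2$. The theorem applies to all of them with $N$ a fixed multiple of $L^2$.
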